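\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\mm}{\mathbf m}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\title{\textbf{Mapping classes acting with rank two\\ in quantum representations}}
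\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how close to the identity a mapping class can act in the $\SO(3)$ quantum representations of odd level $p\ge5$. Suppose that one boundary circle has color $p-3$, and that capping it leaves a surface of Euler characteristic at most $-2$. For one exceptional coloring of the other boundary circles, we construct mapping classes that act with infinite order and fix a subspace of codimension two. For every other coloring, the construction gives elements of the kernel, and shows that the subgroup generated by boundary twists and $p$-th powers of Dehn twists has infinite index in the kernel. For the Fibonacci category and every closed surface of genus at least three, every term of the derived series of the Torelli group contains an element whose fixed space has codimension exactly two.
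\end{abstract}
\tableofcontents

\section{Introduction}
A modular fusion category assigns to each surface with colored boundary a projective representation of its mapping class group \cite{Tur,BK}. The kernels of these representations are poorly understood once the image is infinite. Chang, Ng and Wang \cite{CNW} proved that the kernel contains the Torelli group of a closed surface of genus at least three only for pointed categories. For the $\SO(3)$ categories of odd level $p$, the kernel contains the $p$-th powers of Dehn twists, and it is a well-known question whether these generate it \cite{Fun,DS}. Detcherry and Santharoubane \cite{DS} gave upper bounds for the kernel for closed surfaces. Funar and Kohno \cite{FK} described the images of the three-strand braid group by triangle groups, and Deroin and March\'e \cite{DM} identified the Fibonacci representations ($p=5$) of five small surfaces with complex hyperbolic holonomies. At prime level and in genus at least three, the images are dense in projective unitary groups \cite{LW,DGS}.

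It is then natural to ask how nearly trivial the action of a single mapping class can be. The dimension of the representation grows exponentially with the genus. An operator coming from a fixed subsurface is repeated with exponentially large multiplicity, so one might expect every nontrivial operator in the image to move a large subspace.

In this paper we show that this expectation fails. Let $X$ be the simple object of color $p-3$, and let $m$ be the simple object whose color is the even one of $(p-3)/2$ and $(p-1)/2$. Consider a surface of genus $g$ with one boundary circle colored by $X$ and $k$ further boundary circles, where $2g+k\ge4$. Our main result, Theorem \ref{t:main}, produces a mapping class whose operator $h$ has infinite order and satisfies $\rank(h-1)=2$ when the further circles are all colored by $m$. This includes the case $k=0$. Given any other coloring, the mapping class can be chosen to act trivially for that coloring. In Section 4 we draw two consequences. By Theorem \ref{t:kernel}, the question about the kernel has a negative answer for \textbf{every} coloring of the $k$ circles with at most \textbf{one} exception, for all such $g$ and $k$ and all odd $p\ge5$. By Theorem \ref{t:fib}, the Fibonacci representation of \textbf{every} closed surface of genus at least three contains operators of rank two in this sense, and they come from arbitrarily deep in the Torelli group.

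These results fall short of determining the kernel for closed surfaces. We do not settle that question, nor the corresponding one for the exceptional coloring.

We work in the point-pushing subgroup, whose quantum representations were studied by Koberda and Santharoubane \cite{KS}. Our use of triangle groups follows \cite{FK}. Producing kernel elements as commutators of operators with orthogonal supports is familiar from the Burau representation \cite{Big}, and using a fusion channel to control a braid is familiar from quantum computation \cite{BHZS}. We add two ingredients. The first is a relation that holds on a pair of pants whenever its three colors are not all equal (Lemma \ref{l:unfaithful}). The second is an antiunitary symmetry that prevents the rank from doubling with each commutator (Lemma \ref{l:gate}).

\section{Preliminaries}
In this section we fix notation and state the standard facts that we use. Throughout, $p\ge5$ is odd and $m=(p-1)/2$. We write $[u,v]=uvu^{-1}v^{-1}$, and $G^{(s)}$ is the $s$-th derived subgroup of a group $G$. Inner products are linear in the first variable.

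\subsection{The modular fusion categories $\cC_p$}
Let $\cC=\cC_p$ be the even part of $\SU(2)_{p-2}$. It is a unitary modular fusion category. Its simple objects are self-dual and have colors $j=0,2,\dots,p-3$. The fusion coefficient of three colors is $1$ if they satisfy the triangle inequalities and have sum at most $2p-4$, and is $0$ otherwise. The twist of color $j$ is $\exp(2\pi i\,j(j+2)/4p)$. See \cite[Ch.~XII]{Tur} and \cite{BHMV}.

It is convenient to give the object of color $j$ the \emph{label}
\[
a=\min(j+1,\,p-1-j)\in\{1,\dots,m\}.
\]
From now on, simple objects are denoted by their labels. The unit has label $1$, and the object $X$ of color $p-3$ has label $2$. Let $\zeta$ be the primitive $p$-th root of unity with $\zeta^4=e^{2\pi i/p}$. The data above give
\begin{equation}\label{e:data}
\theta_a=\zeta^{a^2-1},\qquad X\ot a\cong(a-1)\oplus(a+1),\qquad m\ot m\cong\bigoplus_{a=1}^m a.
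\end{equation}
Here a summand $0$ is omitted, and a summand $m+1$ is read as $m$. The formula for $\theta_a$ takes the same value at $m$ and $m+1$. We write $a\sim b$ if $b$ is a summand of $X\ot a$. This relation is symmetric, and
\begin{equation}\label{e:loop}
a\sim a\iff a=m.
\end{equation}
The category $\cC_5$ is the Fibonacci category, and there $X=m$.

\subsection{Mapping class group representations}\label{s:reps}
Let $\Sigma$ be a compact connected oriented surface of genus $g$ with boundary circles $x,z_1,\dots,z_k$. Let $\Mod(\Sigma)$ be its mapping class group, with the boundary fixed pointwise. The \emph{pushing subgroup} $\Push(\Sigma)$ consists of the mapping classes that become trivial when $x$ is capped with a disc.

We color $x$ by $X$. For a coloring $\lambda$ of $z_1,\dots,z_k$ by simple objects, let $\rho_\lambda$ be the projective representation of $\Mod(\Sigma)$ on the space $V(\Sigma;X,\lambda)$ associated with $\cC$. The coloring of every $z_j$ by $m$ is denoted by $\mm$. For $k=0$ it is the only coloring.

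Cut $\Sigma$ along $g$ disjoint curves to obtain a planar surface $S$. Put $n=2g+k-2$, and list the boundary circles of $S$ other than $x$, in any order, as $t_0,\dots,t_{n+1}$. Identify $S$ with a disc that has outer boundary $t_{n+1}$ and holes $x,t_0,\dots,t_n$ in a row. The gluing axiom \cite[Ch.~5]{BK} gives
\begin{equation}\label{e:glue}
V(\Sigma;X,\lambda)\cong\bigoplus_y\cC(y_{n+1},\,X\ot y_0\ot\cdots\ot y_n).
\end{equation}
Here $y_i$ is the label of $t_i$. The sum is over the labelings that extend $\lambda$ and agree on the two sides of each cut. The group $\Mod(S)$ acts linearly and unitarily on each summand, through the braiding and the twists. The sum of these actions represents its projective action on $V(\Sigma;X,\lambda)$.

For $1\le i\le n+1$, let $\delta_i^-$ be the round curve enclosing $t_0,\dots,t_{i-1}$, and let $\delta_i^+$ be the round curve enclosing these holes and $x$. Writing $T$ for Dehn twists, set
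\begin{equation}\label{e:alpha}
\alpha_i=T_{\delta_i^+}\,T_{\delta_i^-}^{-1}\,T_x^{-1}.
\end{equation}
Its image in $\Mod(\Sigma)$ lies in $\Push(\Sigma)$. By the twist equation, $\alpha_i$ acts on \eqref{e:glue} as the double braiding of $X$ with $y_0\ot\cdots\ot y_{i-1}$.

\begin{definition}
A unitary operator $h$ is a \emph{rank two rotation} if $\det h=1$ and $\rank(h-1)=2$.
\end{definition}

A unitary operator of determinant one cannot satisfy $\rank(h-1)=1$, so two is the least nonzero value. The nontrivial eigenvalues of a rank two rotation are mutually inverse. Hence a rank two rotation of infinite order also has infinite order projectively.

\subsection{The triangle group}
Let
\[
\Delta=\langle A,B,C\mid A^p=B^p=C^p=ABC=1\rangle.
\]
It has an automorphism that permutes $A,B,C$ cyclically. It also has an involution $\iota$ given by
\[
\iota(A)=C^{-1},\qquad\iota(B)=B^{-1},\qquad\iota(C)=A^{-1}.
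\]

Put $\varphi=\pi/p$. By Poincar\'e's theorem, $\Delta$ is isomorphic to the cocompact Fuchsian group generated by the rotations through $2\varphi$ about the vertices of a hyperbolic triangle with three angles $\varphi$. The side length $\ell$ of this triangle satisfies $\cosh\ell=\cos\varphi/(1-\cos\varphi)$. Lift $A$ and $B$ to matrices in $\SL(2,\bR)$ of trace $-2\cos\varphi$. These matrices have order $p$, because $p$ is odd, and the formula for a product of two rotations reads
\begin{equation}\label{e:trace}
\tfrac12\tr(A^uB^v)=(-1)^{u+v}\bigl(\cos u\varphi\cos v\varphi-\sin u\varphi\sin v\varphi\cosh\ell\bigr).
\end{equation}
In particular $\tr(AB)=-2\cos\varphi$. We thus obtain an embedding $\sigma:\Delta\to\SL(2,\bR)$ in which $A$, $B$ and $C$ all have trace $-2\cos\varphi$. Since a cocompact Fuchsian group has no parabolic elements, $\tr\sigma(w)=2$ only for $w=1$.

\begin{lemma}\label{l:triangle}
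\begin{enumerate}
\item[\rm(a)] If $u,v\not\equiv0,\pm1\pmod p$, then $A^uB^v$ has infinite order in $\Delta$.
\item[\rm(b)] A finite intersection of nontrivial normal subgroups of $\Delta$ is nonabelian. In particular, $\Delta^{(s)}\ne1$ for all $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $\cos\varphi>4/5$, we have
\[
|\sin u\varphi\sin v\varphi|\cosh\ell\ge\sin^2(2\varphi)\cosh\ell=4\cos^3\varphi\,(1+\cos\varphi)>2.
\]
So $A^uB^v$ is hyperbolic by \eqref{e:trace}.

(b) The group $\Delta$ is Zariski dense in the simple group $\PSL_2$. Hence each nontrivial normal subgroup is Zariski dense and has trivial centralizer. Such a subgroup is nonabelian, and two of them satisfy $1\ne[N,N']\subseteq N\cap N'$.
\end{proof}

\section{Mapping classes acting with rank two}
We first find elements of $\Delta$ that act on a pair of pants only when its three labels are equal. We then take commutators of these elements along a chain of pairs of pants.

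\subsection{One pair of pants}
For labels $a,b,c$, put $M(a,b,c)=\cC(c,X\ot a\ot b)$. Let $\alpha$ and $\alpha'$ be the operators on this space given by the double braidings of $X$ with $a$ and with $a\ot b$, respectively. Define unitary operators
\begin{equation}\label{e:ABC}
A=\zeta^2\alpha,\qquad B=\zeta^2\alpha^{-1}\alpha',\qquad C=\zeta^{-4}(\alpha')^{-1}.
\end{equation}

\begin{lemma}\label{l:eigen}
The operators \eqref{e:ABC} define a representation of $\Delta$ on $M(a,b,c)$, and $\dim M(a,b,c)\le2$. If the dimension is $2$, then $A$, $B$ and $C$ have eigenvalues $\zeta^{\pm2a}$, $\zeta^{\pm2b}$ and $\zeta^{\pm2c}$, respectively, and so lie in $\SU(2)$.
\end{lemma}
\begin{proof}
Clearly $ABC=1$. Decompose $M(a,b,c)$ according to the summand $a\pm1$ of $X\ot a$. Each of the two parts has dimension at most one, and $A$ acts on it by
\[
\zeta^2\,\theta_{a\pm1}\theta_X^{-1}\theta_a^{-1}=\zeta^{\pm2a}.
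\]
By the hexagon axiom, the braiding $X\ot a\to a\ot X$ conjugates $\alpha^{-1}\alpha'$ to the double braiding of $X$ with $b$. So the same argument applies to $B$.

Finally, decompose according to the summand $d$ of $a\ot b$. Only $d=c\pm1$ can contribute. Each part has dimension at most one, and $C$ acts on it by $\zeta^{-4}\theta_X\theta_d\theta_c^{-1}=\zeta^{\pm2c}$. In particular, $A^p=B^p=C^p=1$.
\end{proof}

\begin{lemma}\label{l:unfaithful}
If $a,b,c$ are not all equal, then $\Delta$ does not act faithfully on $M(a,b,c)$.
\end{lemma}
\begin{proof}
If the dimension is at most one, then $\Delta^{(1)}$ acts trivially. Suppose that it is two. If one of the labels has a common factor with $p$, then the corresponding generator acts with order less than $p$. So we may assume that $a,b,c$ are units modulo $p$.

Suppose that $a\ne b$; the case $b\ne c$ follows by permuting $A,B,C$ cyclically. There are orthogonal projections $P,Q$ of rank one such that
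\[
A=\zeta^{2a}P+\zeta^{-2a}(1-P),\qquad B=\zeta^{2b}Q+\zeta^{-2b}(1-Q).
\]
With $t=\tr(PQ)$, we get
\[
\tr(AB)=t\,(\zeta^{2a+2b}+\zeta^{-2a-2b})+(1-t)(\zeta^{2a-2b}+\zeta^{2b-2a}),
\]
which is symmetric in $a$ and $b$. Choose $u,v$ with $ua\equiv b$ and $vb\equiv a\pmod p$. Replacing $(A,B)$ by $(A^u,B^v)$ exchanges $a$ and $b$ and leaves $P$ and $Q$ unchanged. Therefore $\tr(A^uB^v)=\tr(AB)$. Thus $A^uB^v$ is conjugate in $\SU(2)$ to $AB=C^{-1}$, and $(A^uB^v)^p$ acts trivially.

Distinct labels are not congruent up to sign modulo $p$, so $u,v\not\equiv0,\pm1$. By Lemma \ref{l:triangle}(a), $(A^uB^v)^p\ne1$ in $\Delta$.
\end{proof}

\begin{example}
Let $p=7$. The space $M(2,3,3)$ has dimension two, and the hyperbolic element $(A^5B^3)^7$ of $\Delta$ acts trivially on it.
\end{example}

Put $M=M(m,m,m)$. It has dimension two by \eqref{e:data}.

\begin{lemma}\label{l:faithful}
The group $\Delta$ acts faithfully on $M$.
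\end{lemma}
\begin{proof}
On $M$, the elements $A$, $B$ and $AB$ have trace $\zeta+\zeta^{-1}$. Since $-e^{i\varphi}$ is a primitive $p$-th root of unity, some Galois automorphism takes this number to $-2\cos\varphi$. The trace of a word in two matrices $A,B\in\SL_2$ is a universal integer polynomial in $\tr A$, $\tr B$ and $\tr AB$. So if $w$ acts trivially on $M$, then $\tr\sigma(w)=2$, and $w=1$.
\end{proof}

Let $\xi\in M$ be a unit vector in the line on which $X\ot m$, the first two factors, has label $m$. Let $\xi'\in M$ be a unit vector in the line on which $m\ot m$, the last two factors, has label $m$. Since $\zeta^{2m}=\zeta^{-1}$, the proof of Lemma \ref{l:eigen} gives
\[
A\xi=\zeta^{-1}\xi,\qquad C\xi'=\zeta^{-1}\xi'.
\]

\begin{lemma}\label{l:gate}
Every nontrivial normal subgroup $N$ of $\Delta$ contains elements $w$ and $f$ with the following properties.
\begin{enumerate}
\item[\rm(a)] The element $f$ acts trivially on $M(a,b,c)$ unless $a=b=c$.
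\item[\rm(b)] The operator $f-1$ is invertible on $M$.
\item[\rm(c)] $\langle(f-1)\xi,\,w\xi'\rangle=0$ and $\langle\xi,\,w\xi'\rangle\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K_0$ be the intersection of $N$ with the kernels of all the representations in Lemma \ref{l:unfaithful}, and put $K=K_0\cap\iota(K_0)$. This group is $\iota$-stable, and it is nonabelian by Lemma \ref{l:triangle}(b). So $\iota$ does not invert every element of $K$, and there is $w\in K$ with
\[
f:=w\,\iota(w)\ne1.
\]
Then (a) holds. By Lemma \ref{l:faithful}, $f$ acts on $M$ as a nontrivial element of $\SU(2)$, which gives (b).

The vectors $\xi$ and $\xi'$ are linearly independent, since otherwise $A=C$ on $M$. Let $J$ be the antilinear map that exchanges them. It is an antiunitary involution, because $\langle\xi',\xi\rangle=\overline{\langle\xi,\xi'\rangle}$. The operator $JAJ$ lies in $\SU(2)$ and multiplies $\xi'$ by $\zeta$. So $JAJ=C^{-1}$, and hence $JCJ=A^{-1}$. Thus conjugation by $J$ induces $\iota$, and $f$ acts on $M$ as $\gamma^2$ for the antiunitary operator $\gamma=wJ$. As $\gamma\xi=w\xi'$, we find
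\[
\langle f\xi,w\xi'\rangle=\langle\gamma^2\xi,\gamma\xi\rangle=\langle\xi,\gamma\xi\rangle=\langle\xi,w\xi'\rangle.
\]
This is the first assertion of (c).

If $w\xi'$ were orthogonal to $\xi$, then $wCw^{-1}=A^{-1}$ would hold on $M$, and therefore in $\Delta$. But $AC$ is nontrivial in the abelianization $(\bZ/p\bZ)^2$ of $\Delta$.
\end{proof}

\subsection{A chain of pairs of pants}
Fix $s\ge1$ and a nontrivial normal subgroup $N$ of $\Delta$ contained in $\Delta^{(s)}$. Take $w,f\in N$ as in Lemma \ref{l:gate}. Represent them by words $\tilde w,\tilde f$ in the $s$-th derived subgroup of the free group on $A$ and $C$. For $1\le i\le n$, define elements of $\Mod(S)$ by
\[
w_i=\tilde w(\alpha_i,\alpha_{i+1}^{-1}),\qquad f_i=\tilde f(\alpha_i,\alpha_{i+1}^{-1}),
\]
and set
\begin{equation}\label{e:h}
h_1=f_1,\qquad h_i=w_i^{-1}\,[h_{i-1},f_i]\,w_i\quad(2\le i\le n).
\end{equation}
Then $h_i$ lies in the $s$-th derived subgroup of $\langle\alpha_1,\dots,\alpha_{i+1}\rangle$.

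Fix labels $y_0,\dots,y_n$, and put
\[
Y_i=y_0\ot\cdots\ot y_i,\qquad H_i(c)=\cC(c,X\ot Y_i).
\]
The double braidings $\alpha_1,\dots,\alpha_{i+1}$ act on $H_i(c)$, and hence so does the word $h_i$. For $i\ge2$ there are two orthogonal decompositions
\begin{align}
H_i(c)&=\bigoplus_eH_{i-1}(e)\ot\cC(c,e\ot y_i),\label{e:Q}\\
H_i(c)&=\bigoplus_d\cC(d,Y_{i-1})\ot M(d,y_i,c).\label{e:P}
\end{align}
Let $Q_e$ and $P_d$ be the projections onto their summands. They are induced by the isotypic projections of $X\ot Y_{i-1}$ and of $Y_{i-1}$, respectively. So they commute, and
\begin{equation}\label{e:QP}
Q_eP_d=0\quad\text{unless }e\sim d.
\end{equation}

The element $h_{i-1}$ acts on \eqref{e:Q} through the first tensor factors. By naturality of the braiding, $\alpha_i$ and $\alpha_{i+1}$ act on \eqref{e:P} as $\id\ot\alpha$ and $\id\ot\alpha'$. The scalars in \eqref{e:ABC} cancel in the words $\tilde w$ and $\tilde f$, because $s\ge1$. Hence $w_i$ and $f_i$ act on \eqref{e:P} as $\id\ot w$ and $\id\ot f$.

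\begin{prop}\label{p:support}
The element $h_i$ acts trivially on $H_i(c)$ unless
\[
y_0=y_1\sim y_2\sim\cdots\sim y_i=c.
\]
\end{prop}
\begin{proof}
For $i=1$ we have $H_1(c)=M(y_0,y_1,c)$, and the statement is Lemma \ref{l:gate}(a).

Let $i\ge2$, and suppose that $h_i$ acts nontrivially on $H_i(c)$. Then the operators $U=h_{i-1}-1$ and $F=f_i-1$ on $H_i(c)$ do not commute. In particular, both are nonzero. By induction, $y_0=y_1\sim\cdots\sim y_{i-1}$ and $U=Q_{y_{i-1}}UQ_{y_{i-1}}$. By Lemma \ref{l:gate}(a), $c=y_i$ and $F=P_{y_i}FP_{y_i}$. Since $UF$ and $FU$ are not both zero, \eqref{e:QP} gives $y_{i-1}\sim y_i$.
\end{proof}

In general, taking a commutator can double the rank. The next proposition shows that this does not happen in \eqref{e:h}.

\begin{prop}\label{p:rank}
Suppose that $y_0=\cdots=y_n=m$. Then $h_i$ acts on $H_i(m)$ as a rank two rotation for $1\le i\le n$.
\end{prop}
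\begin{proof}
Let $\Pi_i\subseteq H_i(m)$ be the image of $h_i-1$. Let $R_i$ be the orthogonal projection of $H_i(m)$ onto the subspace on which $Y_i$ has label $m$. Since $h_i$ is a product of commutators, it has determinant one. We prove by induction that
\begin{equation}\label{e:ind}
\dim\Pi_i=2\qquad\text{and}\qquad\dim R_i\Pi_i=1.
\end{equation}
For $i=1$, we have $\Pi_1=M$ by Lemma \ref{l:gate}(b), and $R_1$ is the projection onto $\bC\xi'$.

Let $i\ge2$. Write $H=H_i(m)$, $P=P_m$ and $Q=Q_m$. As $\cC(m,m\ot m)$ is a line, \eqref{e:Q} identifies $QH$ with $H_{i-1}(m)$. Under this identification, $P$ restricts to $R_{i-1}$. By \eqref{e:P}, we have $PH=W\ot M$ with $W=\cC(m,Y_{i-1})$. Both $Q$ and $R_i$ commute with $P$. On $W\ot M$ they are the projections onto $W\ot\xi$ and $W\ot\xi'$, respectively.

Put $U=h_{i-1}-1$ and $F=f_i-1$ on $H$. By Proposition \ref{p:support}, $U$ vanishes on $Q_eH$ for $e\ne m$. So $U$ has image $\Pi:=\Pi_{i-1}\subseteq QH$, and it has kernel $\Pi^\perp$ because $h_{i-1}$ is unitary. By Lemma \ref{l:gate}(a) and (b), $F$ has image $PH$ and kernel $(PH)^\perp$.

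By induction, $P|_\Pi$ has rank one. Choose a unit vector $v\in\Pi$ orthogonal to its kernel. Then $Pv$ is a nonzero vector of $PH\cap QH$, so
\[
Pv=\eta\ot\xi\quad\text{for some }0\ne\eta\in W.
\]
Taking the adjoint of $P|_\Pi$ shows that the orthogonal projection of $PH$ to $\Pi$ is $\bC v$. Consequently
\[
\im(UF)=\bC u,\quad u:=Uv,\qquad\qquad\im(FU)=\bC u',\quad u':=\eta\ot(f-1)\xi.
\]
Both vectors are nonzero. By Lemma \ref{l:gate}(c), $(f-1)\xi$ is not proportional to $\xi$. So $u'\notin QH$, whereas $u\in QH$. Hence $u$ and $u'$ are linearly independent, and $UF\ne FU$. Now
\[
[h_{i-1},f_i]-1=(UF-FU)\,h_{i-1}^{-1}f_i^{-1}
\]
is nonzero and has image inside $\bC u\oplus\bC u'$. Its rank is not one, because the commutator is unitary of determinant one. Therefore
\[
\Pi_i=\bC\,w_i^{-1}u\oplus\bC\,w_i^{-1}u'.
\]

It remains to compute $R_i$ on this plane. We have $w_i^{-1}u'=\eta\ot w^{-1}(f-1)\xi$, which $R_i$ kills by the first assertion of Lemma \ref{l:gate}(c). Since $u\in\Pi$, we have $Pu=\langle u,v\rangle\,\eta\ot\xi$. As $P$ commutes with $w_i$ and $R_i$, this gives
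\[
PR_iw_i^{-1}u=\langle u,v\rangle\,\langle\xi,w\xi'\rangle\;\eta\ot\xi'.
\]
Here $\langle u,v\rangle=\langle h_{i-1}v,v\rangle-1\ne0$, because $h_{i-1}v\ne v$. Also $\langle\xi,w\xi'\rangle\ne0$ by Lemma \ref{l:gate}(c). So $R_iw_i^{-1}u\ne0$, and \eqref{e:ind} follows.
\end{proof}

\begin{thm}\label{t:main}
Let $p\ge5$ be odd. Let $\Sigma$ have genus $g$ and boundary circles $x,z_1,\dots,z_k$, where $2g+k\ge4$, and color $x$ by $X$. For every coloring $\lambda$ of $z_1,\dots,z_k$ and every $s\ge1$, there is $\beta\in\Push(\Sigma)^{(s)}$ such that
\begin{enumerate}
\item[\rm(a)] $\rho_\mm(\beta)$ is represented by a rank two rotation of infinite order;
\item[\rm(b)] if $\lambda\ne\mm$, then $\rho_\lambda(\beta)=1$.
\end{enumerate}
\end{thm}
\begin{proof}
Note that $n=2g+k-2\ge2$. We first choose $N$. Consider the space $H_n(m)$ with all $y_i=m$, and let $\Lambda$ be the group of operators on it generated by the $\alpha_i$ and the scalar $\zeta$. By Selberg's lemma, $\Lambda$ has a torsion-free normal subgroup $\Lambda_0$ of finite index. By Lemma \ref{l:eigen} and naturality, the assignment
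\[
A\mapsto\zeta^2\alpha_i,\qquad C\mapsto\zeta^{-4}\alpha_{i+1}^{-1}
\]
defines a homomorphism $\Delta\to\Lambda$ for each $1\le i\le n$. Let $N$ be the intersection of $\Delta^{(s)}$ with the $n$ preimages of $\Lambda_0$. It is nontrivial by Lemma \ref{l:triangle}(b).

Let $\beta$ be the image of $h_n$ in $\Mod(\Sigma)$. Then $\beta\in\Push(\Sigma)^{(s)}$. On the summand of \eqref{e:glue} in which every label is $m$, it acts as a rank two rotation by Proposition \ref{p:rank}. This rotation lies in $\Lambda_0$, so it has infinite order. By Proposition \ref{p:support}, $\beta$ acts trivially on every summand that does not satisfy
\begin{equation}\label{e:path}
y_0=y_1\sim y_2\sim\cdots\sim y_n=y_{n+1}.
\end{equation}
It suffices to order the circles $t_i$ so that \eqref{e:path} holds only for the constant labeling $m$ when the coloring is $\mm$, and for no labeling when the coloring is $\lambda\ne\mm$.

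Call two circles \emph{paired} if they are the two sides of a cut. If $t_{i-1}$ and $t_i$ are paired and $2\le i\le n$, then \eqref{e:path} and \eqref{e:loop} force $y_{i-1}=y_i=m$. There are four cases.

\emph{Case $g=0$.} If $\lambda$ is not constant, choose $t_0$ and $t_1$ with different colors, so that \eqref{e:path} fails for $\lambda$. If $\lambda$ is constant, then $y_1\sim y_2$ forces $\lambda=\mm$.

\emph{Case $g\ge1$, $k\ge2$.} Let $t_0$ be one of the $z_j$, chosen with color different from $m$ if $\lambda\ne\mm$. Let $(t_1,t_2),\dots,(t_{2g-1},t_{2g})$ be paired, and put the remaining $z_j$ last. Since $2g\le n$, condition \eqref{e:path} forces $y_0=\cdots=y_{2g}=m$.

\emph{Case $g\ge2$, $k=1$.} Let $t_0=z_1$, and let $(t_1,t_{n+1})$ and $(t_2,t_3),\dots,(t_{n-1},t_n)$ be paired. Then \eqref{e:path} forces $y_2=\cdots=y_n=m$, and hence $y_0=y_1=y_{n+1}=y_n=m$.

\emph{Case $g\ge2$, $k=0$.} Let $(t_0,t_{n+1})$ and $(t_1,t_2),\dots,(t_{n-1},t_n)$ be paired. Again \eqref{e:path} forces every label to be $m$.
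\end{proof}

\begin{remark}
The rank of $h-1$, the order of $h$, and the kernel of a representation are unchanged by field automorphisms of $\bC$. So the corresponding statements hold for every Galois conjugate of $\cC_p$.
\end{remark}

\section{Kernels and the Torelli group}
Let $D_p\subseteq\Mod(\Sigma)$ be the normal subgroup generated by the boundary twists and the $p$-th powers of all Dehn twists. Since $\theta_a^p=1$ for all $a$, we have $D_p\subseteq\ker\rho_\lambda$ for every $\lambda$. The two parts of Theorem \ref{t:main} now work together: part (b) supplies an element of the kernel, and part (a) shows that it is not in $D_p$.

\begin{thm}\label{t:kernel}
Let $p$ and $\Sigma$ be as in Theorem \ref{t:main}, and let $\lambda\ne\mm$. Then $\ker\rho_\lambda/D_p$ contains an element of infinite order. It can be represented in any prescribed term of the derived series of $\Push(\Sigma)$.
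\end{thm}
\begin{proof}
The element $\beta$ of Theorem \ref{t:main} lies in $\ker\rho_\lambda$. Since $\rho_\mm$ is trivial on $D_p$ and $\rho_\mm(\beta)$ has infinite order, no nonzero power of $\beta$ lies in $D_p$.
\end{proof}

For the Fibonacci category, a handle can play the role of the circle $x$. Let $\Sigma_g$ be the closed surface of genus $g$, and let $\mathcal T_g$ be its Torelli group.

\begin{thm}\label{t:fib}
For all $g\ge3$ and $s\ge1$, there is an element of $\mathcal T_g^{(s)}$ whose image in the Fibonacci representation of $\Mod(\Sigma_g)$ is represented by a rank two rotation of infinite order.
\end{thm}
\begin{proof}
Cut $\Sigma_g$ along a curve $x$ into a one-holed torus $E$ and a surface $\Sigma$ of genus $g-1\ge2$. Apply Theorem \ref{t:main} to $\Sigma$ with $p=5$ and $k=0$, and extend $\beta$ by the identity on $E$.

The curve $x$ is separating, and it bounds a pair of pants together with $\delta_i^+$ and $\delta_i^-$. So $\delta_i^+$ and $\delta_i^-$ are homologous in $\Sigma_g$, and $\alpha_i\in\mathcal T_g$ by \eqref{e:alpha}. Hence $\beta\in\mathcal T_g^{(s)}$.

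The only simple objects are $1$ and $X$, so the gluing axiom gives
\[
V(\Sigma_g)\cong\bigl(V(E;1)\ot V(\Sigma;1)\bigr)\oplus\bigl(V(E;X)\ot V(\Sigma;X)\bigr).
\]
As in Section \ref{s:reps}, $\Mod(S)$ acts linearly on this sum through braidings and twists. On the first summand each $\alpha_i$ is a double braiding with the unit object, and so is the identity. Moreover,
\[
\dim V(E;X)=\sum_a\dim\cC(X,a\ot a)=1.
\]
Thus the second summand is a single copy of $V(\Sigma;X)$. On it, $\beta$ acts as the rank two rotation constructed in the proof of Theorem \ref{t:main}.
\end{proof}

\begin{remark}
Theorem \ref{t:kernel} leaves $\mm$ as the only coloring for which $\ker\rho_\lambda=D_p$ is possible, and we do not know whether equality holds there. For $p\ge7$, the proof of Theorem \ref{t:fib} does not apply to closed surfaces. The curve $x$ then also carries labels other than $1$ and $X$, and our construction gives no control over those summands.
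\end{remark}

\end{document}
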